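\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The general theta transformation formula]{The general theta transformation formula: its exact range and a finite form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06, Secondary 11L15, 33C15.\\
\textit{Keywords and phrases.} Riemann $\Xi$-function, theta transformation formula, theta sum, discrete Hilbert transform.}

\begin{abstract}
A.~Dixit expressed both sides of the general theta transformation formula $F(z,\alpha)=F(iz,\beta)$ as an integral of the Riemann $\Xi$-function against a confluent hypergeometric function. The representation is known for $|\arg\alpha|<\pi/4$. We determine all pairs $(z,\alpha)$ for which the integral converges. Outside the known sector these are exactly the boundary points $\alpha^2=\pm ik/j$, $z^2=\mp4\pi ijk$, with $j$ and $k$ odd positive integers. At these points the theta series diverges, and we evaluate the integral in closed form. We also prove a finite form of the formula, in which the integral and both series are truncated. It holds on the closed sector with an absolute constant. The exact ranges of convergence of Dixit's generalizations of the integrals of Hardy and Ferrar are obtained as well.
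\end{abstract}
\maketitle

\section{Introduction}
For $\alpha\beta=1$, $|\arg\alpha|<\pi/4$ and $z\in\mathbb{C}$, Jacobi's transformation of the theta function takes the symmetric form
\begin{multline}\label{jacobi}
\sqrt{\alpha}\bigg(\frac{e^{-z^2/8}}{2\alpha}-e^{z^2/8}\sum_{n=1}^{\infty}e^{-\pi\alpha^2n^2}\cos(\sqrt{\pi}\alpha nz)\bigg)\\
=\sqrt{\beta}\bigg(\frac{e^{z^2/8}}{2\beta}-e^{-z^2/8}\sum_{n=1}^{\infty}e^{-\pi\beta^2n^2}\cosh(\sqrt{\pi}\beta nz)\bigg).
\end{multline}
Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(t)=\xi(\frac12+it)$. When $z=0$, each side of \eqref{jacobi} is a cosine transform of $\Xi(t/2)/(1+t^2)$. G.H.~Hardy \cite{hardy} let $\arg\alpha\to\pi/4$ in this transform to show that $\Xi$ has infinitely many real zeros. The corresponding integral for general $z$ was found by A.~Dixit. Put
\begin{align*}
\rho(\alpha,z,s)&:=\alpha^{\frac12-s}e^{-z^2/8}\,{}_1F_1\left(\frac{1-s}{2};\frac12;\frac{z^2}{4}\right),\\
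\nabla(\alpha,z,s)&:=\rho(\alpha,z,s)+\rho(\alpha,z,1-s),
\end{align*}
and
\begin{equation}\label{IT}
I_T(z,\alpha):=\frac1\pi\int_0^{2T}\frac{\Xi(t/2)}{1+t^2}\nabla\left(\alpha,z,\frac{1+it}{2}\right)dt.
\end{equation}

\begin{theorem}[Dixit {\cite[Theorem 1.2]{dixit}}]\label{dixitthm}
For $\alpha>0$ and $z\in\mathbb{C}$, both sides of \eqref{jacobi} equal $\lim_{T\to\infty}I_T(z,\alpha)$.
\end{theorem}

By analytic continuation this remains true for $|\arg\alpha|<\pi/4$. In that form it was applied by Dixit, Kumar, Maji and Zaharescu \cite{dkmz} to the zeros of combinations of shifts of $\Xi$. The theorem has been extended to pairs of reciprocal functions \cite{drrz}, to Dirichlet characters \cite{drz}, to products of two $\Xi$-functions \cite{dkm,dk}, and, by Ribeiro and Yakubovich \cite{ry}, to Dirichlet series with Hecke's functional equation. These works evaluate complete integrals within their regions of absolute convergence.

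The edge of the sector calls for different arguments. There the exponential decay of $\Xi$ is cancelled by the kernel, and the terms of the series in \eqref{jacobi} do not tend to zero. Nevertheless the integral sometimes converges, and our first result says exactly when.

From now on $\alpha$ lies on the Riemann surface of the logarithm, and $\log\beta=-\log\alpha$. We call the pair $(z,\alpha)$ \emph{exceptional} if, with the upper signs or with the lower signs,
\begin{equation}\label{exc}
\arg\alpha=\pm\frac{\pi}{4},\qquad \alpha^2=\pm\frac{ik}{j},\qquad z^2=\mp4\pi ijk
\end{equation}
for some odd positive integers $j$ and $k$, not necessarily coprime.

\begin{theorem}\label{range}
Let $z\in\mathbb{C}$. The limit of $I_T(z,\alpha)$ as $T\to\infty$ exists if and only if $|\arg\alpha|<\pi/4$ or $(z,\alpha)$ is exceptional. In the first case it equals both sides of \eqref{jacobi}. In the second case,
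\begin{equation}\label{excval}
I_T(z,\alpha)=\cosh\left(\frac{z^2}{8}+\frac12\log\alpha\right)+O_{j,k}\big(T^{-1/30}\big).
\end{equation}
\end{theorem}

For example, $j=k=1$ gives
\begin{equation*}
\frac1\pi\int_0^{\infty}\frac{\Xi(t/2)}{1+t^2}\nabla\left(e^{\pi i/4},2\sqrt{\pi}e^{-\pi i/4},\frac{1+it}{2}\right)dt=\sin\frac{\pi}{8}.
\end{equation*}

The proof of \eqref{excval} rests on a finite form of Theorem \ref{dixitthm}. Let $|\arg\alpha|\le\pi/4$ and $T\ge2+2|z|^2$, and take principal square roots. Let $\mathcal{N}_T(z,\alpha)$ be the set of $n\in\mathbb{Z}$ such that
\begin{equation*}
\big|4\sqrt{\pi}\,n\Im\alpha-\Re z\big|<\big|\Im\sqrt{\pm8iT-z^2}\big|,
\end{equation*}
where the sign is $+$ if $\Im\alpha\ge0$ and $-$ otherwise. Define
\begin{equation*}
\Theta_T(z,\alpha):=\cosh\left(\frac{z^2}{8}+\frac12\log\alpha\right)-\frac{\sqrt{\alpha}\,e^{z^2/8}}{2}\sum_{n\in\mathcal{N}_T(z,\alpha)}e^{-\pi\alpha^2n^2+i\sqrt{\pi}\alpha nz}.
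\end{equation*}
With $\mathbb{Z}$ in place of $\mathcal{N}_T(z,\alpha)$, this is the left side of \eqref{jacobi}. Also put
\begin{equation*}
M_T(z,\alpha):=\sum_{\pm}\exp\left\{\left(\pm\arg\alpha-\frac{\pi}{4}\right)T+\frac14\left|\Im\int_0^z\sqrt{\pm8iT-v^2}\,dv\right|\right\},
\end{equation*}
the integrals being taken along the segment from $0$ to $z$.

\begin{theorem}\label{finite}
There is an absolute constant $C$ such that, for $|\arg\alpha|\le\pi/4$, $z\in\mathbb{C}$ and $T\ge2+2|z|^2$,
\begin{multline}\label{finiteeq}
|I_T(z,\alpha)-\Theta_T(z,\alpha)|+|I_T(z,\alpha)-\Theta_T(iz,\beta)|\\
\le C\big(|\alpha|^{1/2}+|\beta|^{1/2}\big)M_T(z,\alpha).
\end{multline}
If $z=0$ and $\arg\alpha=\pi/4$, so that $1\le M_T\le2$, then the supremum of the left side over $T\geq 2$ is at least an absolute positive multiple of $|\alpha|^{1/2}+|\beta|^{1/2}$.
\end{theorem}

In the open sector $M_T\to0$ as $T\to\infty$, and we recover Theorem \ref{dixitthm}. On the ray $\arg\alpha=\pi/4$ we shall always write
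\begin{equation}\label{tauu}
\alpha^2=i\tau,\qquad \alpha z=2\sqrt{\pi}\,u,\qquad T=2\pi\tau X^2 .
\end{equation}
The terms of the sum in $\Theta_T(z,\alpha)$ are then $e^{-\pi i\tau n^2+2\pi inu}$. For real $u$ they have modulus $1$, and $1\le M_T\le2$. In this case the bound for $\Theta_T(z,\alpha)-\Theta_T(iz,\beta)$ contained in \eqref{finiteeq} is a form of the approximate functional equation of Hardy and J.E.~Littlewood \cite{hl} for theta sums. Thus the truncated $\Xi$-integral represents both sides of their equation, as the complete integral represents both sides of \eqref{jacobi}.

Since no logarithm is lost in \eqref{finiteeq}, we can also decide when $I_T$ stays bounded.

\begin{theorem}\label{bounded}
Let $\arg\alpha=\pi/4$. Then $I_T(z,\alpha)$ is bounded in $T$ if and only if $u$ is real and one of the following holds:
\begin{enumerate}
\item[(i)] $\tau=p/q$ in lowest terms, and $qu+\frac12pq\notin\mathbb{Z}$;
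\item[(ii)] $\tau$ is irrational, and $2u=k+h\tau$ with odd integers $h$ and $k$.
\end{enumerate}
\end{theorem}

Let $Z(t)$ be Hardy's function. M.A.~Korolev \cite{korolev} proved that $\int_0^TZ(t)\,dt=O(T^{1/4})$ and that this order is attained; see also M.~Jutila \cite{jutila}. The case $z=0$ of our results finds all frequencies at which this bound holds.

\begin{corollary}\label{Zcor}
Let $\tau>0$. The integral $\int_0^TZ(t)\tau^{-it/2}\,dt$ is never $o(T^{1/4})$. It is $O(T^{1/4})$ if and only if $\tau$ is a quotient of two odd integers.
\end{corollary}

Dixit's generalizations of the formulas of Hardy and W.L.~Ferrar \cite[Theorems 1.3, 1.4]{dixit} evaluate, for $\alpha>0$, the integrals
\begin{gather}
\int_0^\infty\frac{\Xi(t/2)}{1+t^2}\,\frac{\nabla\left(\alpha,z,\frac{1+it}{2}\right)}{\cosh\frac12\pi t}\,dt,\label{hardyint}\\
\int_0^\infty\left|\Gamma\left(\frac{1+it}{4}\right)\right|^2\frac{\Xi(t/2)}{1+t^2}\nabla\left(\alpha,z,\frac{1+it}{2}\right)dt.\label{ferrarint}
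\end{gather}
Their ranges of convergence are as follows.

\begin{theorem}\label{hf}
The integral \eqref{hardyint} converges if and only if $|\arg\alpha|<5\pi/4$, or $\arg\alpha=\pm5\pi/4$ and $(z,\alpha e^{\mp\pi i})$ is exceptional. The integral \eqref{ferrarint} converges if and only if $|\arg\alpha|<3\pi/4$, or $|\arg\alpha|=3\pi/4$ and the series $\sum_{n\ge1}n^{-1}e^{\pi\alpha^2n^2}\cosh(\sqrt{\pi}\alpha nz)$ converges.
\end{theorem}

Our method is to write $I_T$ as the integral of a Gaussian against kernels with poles at the positive integers, and to move the paths through saddle points. This device is familiar from the Riemann--Siegel formula \cite[Chapter IV]{titch} and from Mordell's treatment of theta sums \cite{mordell}. Here the kernels are built from $\zeta(s)$, and we bound them uniformly by means of a theorem of Arkhipov and Oskolkov \cite{ao}.

Section 2 collects the known results that we use. An exact formula for $I_T-\Theta_T$ is derived in Section 3, and its kernel is estimated in Section 4. Theorems \ref{finite} and \ref{range} are proved in Sections 5 and 6. Section 7 contains the proofs of Theorem \ref{bounded} and Corollary \ref{Zcor}, and Section 8 that of Theorem \ref{hf}. We end with some questions left open.

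\section{Preliminary results}
By the definition of $\Xi$ and its evenness,
\begin{equation}\label{line}
I_T(z,\alpha)=-\frac{1}{4\pi}\int_{-T}^{T}\pi^{-s/2}\Gamma\left(\frac s2\right)\zeta(s)\rho(\alpha,z,s)\,dt,\qquad s=\tfrac12+it.
\end{equation}
We have the symmetries
\begin{equation}\label{sym}
I_T(z,\alpha)=I_T(-z,\alpha)=\overline{I_T(\bar z,\bar\alpha)}=I_T(iz,\beta).
\end{equation}
The last one is Dixit's observation that $\nabla(\alpha,z,s)=\nabla(\beta,iz,s)$, a consequence of Kummer's transformation.

Put $f_z(w):=e^{-\pi w^2+i\sqrt{\pi}zw}$. For $\Re s>0$, the Mellin transform recorded in \cite[Section 2]{dixit} reads
\begin{equation}\label{mellin}
\pi^{-s/2}\Gamma\left(\frac s2\right)\rho(\alpha,z,s)=\frac{e^{z^2/8}}{\sqrt{\alpha}}\int_0^\infty\big(f_z(w)+f_{-z}(w)\big)\left(\frac w\alpha\right)^{s-1}dw.
\end{equation}

For $s=\frac12+it$ and $t\to+\infty$, Stirling's formula gives, with a constant $c_0\neq0$,
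\begin{equation}\label{stirling}
\pi^{-s/2}\Gamma\left(\frac s2\right)=c_0t^{-1/4}e^{-\pi t/4}\left(\frac{t}{2\pi e}\right)^{it/2}\big(1+O(t^{-1})\big).
\end{equation}
For fixed $z$ and $|t|\to\infty$, with $\lambda=\sqrt{it/2}$,
\begin{equation}\label{rhoasy}
\rho(\alpha,z,\tfrac12+it)=\alpha^{-it}\Big(\cos\lambda z+O\big(|t|^{-1/2}e^{|\Im\lambda z|}\big)\Big).
\end{equation}
Indeed, by Kummer's differential equation, $h(z)=\rho(1,z,\frac12+it)$ satisfies $h''+(\lambda^2-z^2/16)h=0$, with $h(0)=1$ and $h'(0)=0$. Hence
\begin{equation*}
h(z)=\cos\lambda z+\frac{1}{16\lambda}\int_0^z v^2h(v)\sin\lambda(z-v)\,dv,
\end{equation*}
and \eqref{rhoasy} follows from Gronwall's inequality.

Next let $T\ge2$. Uniformly for $\sigma\ge\frac12$ and $L\ge T$, we have \cite[Theorem 4.11]{titch}
\begin{equation}\label{afe}
\zeta(\sigma+iT)=\sum_{n\le L}n^{-\sigma-iT}+O\big(L^{1-\sigma}/T\big).
\end{equation}
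If $\mathcal{I}\subset[Y/2,2Y]$ is an interval of length at most $U$, where $Y,U\ge1$, then the third derivative test \cite[Theorem 5.11]{titch} gives
\begin{equation}\label{third}
\sum_{n\in\mathcal{I}}n^{-iT}\ll UT^{1/6}Y^{-1/2}+U^{1/2}T^{-1/6}Y^{1/2}.
\end{equation}
For $Y\le T$ this sum is $O(Y^{1/2}T^{1/6})$. This follows from \eqref{third} if $Y\le T^{2/3}$, and from the second derivative test \cite[Theorem 5.9]{titch} otherwise. Together with \eqref{afe} it yields
\begin{equation}\label{weyl}
\sum_{n\le x}n^{-1/2-iT}\ll T^{1/5}+\frac{x^{1/2}}{T}\quad(x\ge1),\qquad \zeta(\tfrac12+iT)\ll T^{1/5}.
\end{equation}

We need the theorem of Arkhipov and Oskolkov \cite{ao} (see also \cite{sw}) in degree three. It states that there is an absolute constant $C_0$ such that
\begin{equation}\label{AO}
\bigg|\sum_{0<|m|\le H}\frac{e^{iQ(m)}}{m}\bigg|\le C_0
\end{equation}
for every $H$ and every real polynomial $Q$ of degree at most $3$.

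Finally, by Abel's test, a convergent integral over $[0,\infty)$ remains convergent when its integrand is multiplied by a function of bounded variation.

\section{A contour integral representation}
For $T\ge2$ and $|\arg y|<\pi$, define
\begin{equation}\label{P}
P_{\pm}(y):=y\sum_{n=1}^\infty\frac{n^{-2\mp iT}}{\log(y/n)}-\int_{1/2}^2\zeta(\sigma\pm iT)y^{\sigma-1}\,d\sigma .
\end{equation}
The only singularities of $y^{\pm iT}P_\pm(y)$ in this region are simple poles of residue $1$ at the positive integers. Move the path of the integral below to the segment from $2-iT$ to $2+iT$, crossing the pole at $s=1$, and integrate the Dirichlet series term by term. The two horizontal segments produce the integrals in \eqref{P}, and we obtain
\begin{equation}\label{split}
\frac{1}{2\pi i}\int_{\frac12-iT}^{\frac12+iT}\zeta(s)y^{s-1}\,ds=\frac{y^{iT}P_+(y)-y^{-iT}P_-(y)}{2\pi i}-1.
\end{equation}

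Now let $|\arg\alpha|\le\pi/4$ and $T\ge2+2|z|^2$. Put
\begin{equation*}
F_\pm(z,w):=e^{z^2/8}f_z(w)\left(\frac w\alpha\right)^{\pm iT},\qquad W_\pm(z):=\frac{iz+\sqrt{\pm8iT-z^2}}{4\sqrt{\pi}}.
\end{equation*}
The point $W_\pm(z)$ solves $2\pi w^2-i\sqrt{\pi}zw=\pm iT$, so it is a saddle point of $F_\pm(z,w)$. We may write $W_\pm(z)=e^{\omega}\sqrt{\pm iT/2\pi}$, where $\sinh\omega=iz/\sqrt{\pm8iT}$ and $|\omega|\le\arcsin\frac14<\pi/12$. Therefore
\begin{equation}\label{Wsize}
\tfrac17\sqrt{T}\le\Re W_\pm(z)\le\sqrt{T},\qquad \tfrac17\sqrt{T}\le\pm\Im W_\pm(z)\le\sqrt{T}.
\end{equation}

Let $\mathcal{C}_\pm(z)$ be the path which runs along the imaginary axis from $0$ to $i\Im W_\pm(z)$, and then horizontally to the right through $W_\pm(z)$. We indent it to avoid the disjoint discs
\begin{equation}\label{discs}
|w-n\alpha|<\tfrac1{10}\min(1,|\alpha|),\qquad n\ge1,
\end{equation}
none of which meets the imaginary axis. Each chord cut out by a disc is replaced by the shorter arc, which keeps the centre on the same side of the path. If the chord is a diameter, we take the arc that leaves the centre outside the region between $\mathcal{C}_-(z)$ and $\mathcal{C}_+(z)$. Define
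\begin{equation*}
R_\pm(z):=\frac{1}{2\pi i\sqrt{\alpha}}\int_{\mathcal{C}_\pm(z)}F_\pm(z,w)P_\pm\left(\frac w\alpha\right)dw.
\end{equation*}

\begin{theorem}\label{exact}
If $|\arg\alpha|\le\pi/4$ and $T\ge2+2|z|^2$, then
\begin{equation*}
I_T(z,\alpha)=\Theta_T(z,\alpha)-\tfrac12\big(R_+(z)+R_+(-z)-R_-(z)-R_-(-z)\big).
\end{equation*}
\end{theorem}

\begin{proof}
Insert \eqref{mellin} into \eqref{line}, interchange the absolutely convergent integrals, and apply \eqref{split}. Since $\int_0^\infty(f_z+f_{-z})\,dw=e^{-z^2/4}$, we get
\begin{equation*}
I_T(z,\alpha)=\frac{e^{-z^2/8}}{2\sqrt{\alpha}}-\frac{A(z)+A(-z)}{2},
\end{equation*}
where
\begin{equation*}
A(z)=\frac{1}{2\pi i\sqrt{\alpha}}\int_0^\infty\left(F_+(z,w)P_+\left(\frac w\alpha\right)-F_-(z,w)P_-\left(\frac w\alpha\right)\right)dw.
\end{equation*}
By \eqref{split}, this integrand has no poles, so the path may be moved to $\mathcal{C}_-(z)$. We then separate the two terms and move the path of the first to $\mathcal{C}_+(z)$. These moves are valid because $P_\pm(w/\alpha)$ is $O(|w|^{-1/2})$ near $0$ and grows at most polynomially outside the discs \eqref{discs}, while $f_z$ has Gaussian decay in horizontal strips. The residue theorem gives
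\begin{equation*}
A(z)=\sqrt{\alpha}\,e^{z^2/8}\sum_n f_z(n\alpha)+R_+(z)-R_-(z),
\end{equation*}
where the sum is over $n\ge1$ with $\Im W_-(z)<n\Im\alpha<\Im W_+(z)$.

Suppose that $\Im\alpha\ge0$. By \eqref{Wsize}, the lower bound on $n\Im\alpha$ holds automatically. As $f_{-z}(n\alpha)=f_z(-n\alpha)$, the sums in $A(z)$ and $A(-z)$ combine into the sum of $f_z(n\alpha)$ over $n\ne0$ with
\begin{equation}\label{Nalt}
-\Im W_+(-z)<n\Im\alpha<\Im W_+(z).
\end{equation}
This is the condition defining $\mathcal{N}_T(z,\alpha)$, and it holds for $n=0$. Adding and subtracting the term $n=0$ gives the formula. If $\Im\alpha<0$, the same argument applies with $W_-$ in place of $W_+$ and the inequalities in \eqref{Nalt} reversed.
\end{proof}

\section{Estimates for the kernel}
Let $d(y)$ be the distance from $y$ to the set of positive integers.

\begin{lemma}\label{kernel}
Let $T\ge2$, $|\arg y|<\pi$ and $d(y)>0$.
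\begin{enumerate}
\item[(a)] With an absolute implied constant,
\begin{equation*}
P_+(y)\ll1+\frac{T^{1/4}}{|y|^{1/2}}+\frac{1}{d(y)}.
\end{equation*}
\item[(b)] If $T$ is large, $n_0\asymp\sqrt{T}$ is an integer and $|y-n_0|\le\log^2T$, then
\begin{equation*}
P_+(y)=\sum_{|n-n_0|\le T^{7/30}}\frac{n^{-iT}}{y-n}+O\big(T^{-1/30}\big).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=|y|$ and $L=T+2Y$. We first show that
\begin{equation}\label{hilbert}
P_+(y)=\sum_{Y/2\le n\le2Y}\frac{n^{-iT}}{y-n}+O\big(T^{1/5}Y^{-1/2}+T^{-1}\big).
\end{equation}
For $n>L$, the $n$th term of the series in \eqref{P}, including the factor $y$, equals $-\int_2^\infty n^{-\sigma-iT}y^{\sigma-1}d\sigma$. For $n\le L$ we integrate $n^{-\sigma-iT}y^{\sigma-1}$ over $[\frac12,2]$ explicitly. This gives
\begin{equation*}
P_+(y)=y^{-1/2}\sum_{n\le L}\frac{n^{-1/2-iT}}{\log(y/n)}-\int_{1/2}^\infty\Big(\zeta(\sigma+iT)-\sum_{n\le L}n^{-\sigma-iT}\Big)y^{\sigma-1}d\sigma.
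\end{equation*}
By \eqref{afe} and $Y/L\le\frac12$, the integral is $O(T^{-1}(L/Y)^{1/2})$, which is admissible. The first term differs from the sum in \eqref{hilbert} by $y^{-1/2}\sum_{n\le L}V(n)n^{-1/2-iT}$, where, with $\ell=\log(y/x)$,
\begin{equation*}
V(x)=\frac1\ell-\frac{1}{2\sinh(\ell/2)}\quad(Y/2\le x\le2Y),\qquad V(x)=\frac1\ell\quad\text{otherwise}.
\end{equation*}
The first expression is holomorphic in $\ell$ on the rectangle $|\Re\ell|\le\log2$, $|\Im\ell|\le\pi$. Hence the supremum and the total variation of $V$ on $(0,\infty)$ are $O(1)$. Partial summation and \eqref{weyl} now prove \eqref{hilbert}.

Let $1\le H\le Y$. On each of the two intervals where $U\le|x-\Re y|<2U$, the function $1/(y-x)$ has supremum and variation $O(1/U)$. Applying \eqref{third} and summing over $U=H,2H,4H,\dots$, we find that
\begin{equation}\label{tail}
\sum_{\substack{Y/2\le n\le2Y\\|n-n_0|>2H}}\frac{n^{-iT}}{y-n}\ll\frac{T^{1/6}}{Y^{1/2}}\log\frac{2Y}{H}+\frac{Y^{1/2}}{H^{1/2}T^{1/6}}
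\end{equation}
whenever $|n_0-\Re y|\le H$. With $Y\asymp\sqrt{T}$ and $2H=T^{7/30}$, the estimates \eqref{hilbert} and \eqref{tail} give (b).

For (a), the sum in \eqref{hilbert} is trivially $O(d(y)^{-1}+\log(2+Y))$. This suffices if $Y\le\max(T^{2/5},256)$. The sum is also trivially $O(1)$ if $|\arg y|\ge\frac1{10}$. In the remaining case, let $n_0$ be an integer nearest to $\Re y$, and let $H=\frac18YT^{-1/4}$. Then $H\geq 1$, and the right side of \eqref{tail} is $O(T^{-1/30}\log T+T^{-1/24})=O(1)$. It remains to bound
\begin{equation*}
\sum_{|m|\le2H}\frac{(n_0+m)^{-iT}}{\eta-m},\qquad \eta=y-n_0,\quad|\Re\eta|\le\tfrac12.
\end{equation*}
The terms with $|m|\le2|\eta|+1$ contribute $O(1/d(y))$ if $|\eta|\le1$. If $|\eta|>1$, each is $O(1/|\eta|)$, so they contribute $O(1)$. In the other terms we use
\begin{equation*}
\frac1{\eta-m}=-\frac1m+O\left(\frac{|\eta|}{m^2}\right),\qquad (n_0+m)^{-iT}=e^{iQ(m)}+O\left(\frac{Tm^4}{Y^4}\right),
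\end{equation*}
where $Q$ is the cubic Taylor polynomial of $-T\log(n_0+m)$. The error terms sum to $O(1+TH^4/Y^4)=O(1)$. What is left is a difference of two sums of the form \eqref{AO}, and is $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{finite}: The finite form}
Write $F(w)=F_+(z,w)$ and $W=W_+(z)$. Since $W$ is a saddle point,
\begin{equation*}
\frac{d}{dz}\log F_+(z,W_+(z))=\frac z4+i\sqrt{\pi}W=\frac i4\sqrt{8iT-z^2}.
\end{equation*}
At $z=0$ we have $W=\sqrt{iT/2\pi}$. Hence
\begin{equation}\label{FW}
|F(W)|=\exp\left\{\left(\arg\alpha-\frac\pi4\right)T-\frac14\Im\int_0^z\sqrt{8iT-v^2}\,dv\right\}\le M_T(z,\alpha).
\end{equation}

We now compare $F$ with $F(W)$ along $\mathcal{C}_+(z)$. In the closed first quadrant,
\begin{equation*}
\Re(\log F)''(w)=-2\pi+T\Im(w^{-2})\le-2\pi.
\end{equation*}
Thus $|F(W+v)|\le|F(W)|e^{-\pi v^2}$ for real $v\ge-\Re W$. By \eqref{Wsize}, the indentations lie in the half-plane $\Im w\ge\frac12\Im W$, where $(\log F)''=O(1)$ and so $(\log F)'(w)=O(|w-W|)$. They therefore change $\log|F|$ by $O(1+|v|)$. It follows that on the indented horizontal part of the path,
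\begin{equation}\label{gauss}
F(w)\ll|F(W)|e^{-v^2},\qquad v=\Re(w-W).
\end{equation}

On the vertical part, $\log|F(ix)|$ is $\pi x^2$ plus a linear function of $x$, so it is largest at an endpoint. At the upper endpoint $|F|\le|F(W)|e^{-\pi T/49}$. At the lower endpoint the limit of $|F|$ is at most $\exp(T/16+(\arg\alpha-\pi/2)T)$. As $|z|^2\le T/2$, the term containing the integral in \eqref{FW} is at most $0.52\,T$ in absolute value, so this limit is at most $|F(W)|e^{-T/5}$. Hence on the vertical part,
\begin{equation}\label{vertical}
|F(w)|\le|F(W)|e^{-T/16}.
\end{equation}

Outside the discs \eqref{discs} we have $1/d(w/\alpha)\ll1+|\alpha|$. So Lemma \ref{kernel}(a) gives
\begin{equation}\label{Pbound}
\alpha^{-1/2}P_+(w/\alpha)\ll|\alpha|^{1/2}+|\beta|^{1/2}+T^{1/4}|w|^{-1/2}.
\end{equation}
On the horizontal part of the path $|w|\gg\sqrt{T}$. Combining \eqref{FW}--\eqref{Pbound}, we obtain
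\begin{equation}\label{Rbound}
R_+(z)\ll\big(|\alpha|^{1/2}+|\beta|^{1/2}\big)|F(W)|\le\big(|\alpha|^{1/2}+|\beta|^{1/2}\big)M_T(z,\alpha).
\end{equation}
Complex conjugation turns $R_-(z)$ into $-R_+(-\bar z)$, with $\bar\alpha$ in place of $\alpha$. The same bound therefore holds for all four remainders in Theorem \ref{exact}, and this proves the estimate for $I_T(z,\alpha)-\Theta_T(z,\alpha)$. The substitution $v\to iv$ shows that $M_T(iz,\beta)=M_T(z,\alpha)$, so the estimate for $I_T(z,\alpha)-\Theta_T(iz,\beta)$ follows from \eqref{sym}.

For the lower bound, let $z=0$ and $\arg\alpha=\pi/4$. The function $I_T$ is continuous in $T$, while $\Theta_T$ has infinitely many jumps of modulus $|\alpha|^{1/2}$. So the supremum is at least $\frac12|\alpha|^{1/2}$, which suffices unless $|\alpha|$ is small. If $T$ is fixed and $|\alpha|\to0$, then $I_T$ remains bounded, whereas by Riemann sums
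\begin{equation*}
\sqrt{\alpha}\,\Theta_T(0,\alpha)\to\frac12-\int_0^{\sqrt{iT/2\pi}}e^{-\pi w^2}\,dw.
\end{equation*}
This limit is not constant in $T$. Choosing $T\ge2$ where it is not zero, we get the lower bound $\gg|\beta|^{1/2}$ for all small $|\alpha|$. \qed

\section{Proof of Theorem \ref{range}: The exact range}
For $|\arg\alpha|<\pi/4$, the assertion follows by letting $T\to\infty$ in Theorem \ref{finite}. By \eqref{sym} we may now assume that $\arg\alpha\ge\pi/4$. From here on, implied constants may depend on $z$ and $\alpha$.

Suppose that $\arg\alpha=\pi/4$ and that $u$ in \eqref{tauu} is real. Then $W_+(\pm z)=\alpha X_\pm$, where $X_\pm$ is the positive root of $2\pi y(\tau y\mp u)=T$. By \eqref{Nalt},
\begin{equation}\label{Nreal}
\mathcal{N}_T(z,\alpha)=\{n:-X_-<n<X_+\},\qquad X_+-X_-=\frac u\tau,
\end{equation}
and $X_\pm=X+O(1)$. Moreover $|F_+(\pm z,\alpha X_\pm)|=1$, and the conjugate of the first inequality in \eqref{Rbound} gives $R_-(\pm z)\ll e^{-T}$.

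\subsection{Convergence at the exceptional points}
Let $(z,\alpha)$ be exceptional. Changing the sign of $z$ if necessary, we have $\tau=k/j$ and $u=k$, so that $X_+=X_-+j$. The map $n\to j-n$ permutes $\mathcal{N}_T(z,\alpha)$, and
\begin{equation*}
e^{-\pi i\tau(j-n)^2}=e^{-\pi ijk}e^{-\pi i\tau n^2}=-e^{-\pi i\tau n^2}.
\end{equation*}
Hence the sum in $\Theta_T(z,\alpha)$ vanishes. By Theorem \ref{exact}, it is enough to prove that
\begin{equation}\label{cancel}
R_+(z)+R_+(-z)\ll T^{-1/30}.
\end{equation}

By \eqref{gauss}--\eqref{Pbound}, we may restrict each path to the part where $|v|\le\log T$, at a cost of $O(1/T)$. In the variable $y=w/\alpha$, let $\mathcal{L}$ be what remains of $\mathcal{C}_+(-z)$. What remains of $\mathcal{C}_+(z)$ is then $\mathcal{L}+j$, indentations included. Put
\begin{equation*}
g(y):=2\pi ky+T\log(1+j/y).
\end{equation*}
From $f_{\pm z}(\alpha y)=e^{-\pi i\tau y^2\pm2\pi iky}$ and the fact that $jk$ is odd, we find that
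\begin{equation*}
F_+(z,\alpha(y+j))=-e^{ig(y)}F_+(-z,\alpha y).
\end{equation*}
Therefore the left side of \eqref{cancel} equals
\begin{equation}\label{paired}
\frac{\sqrt{\alpha}}{2\pi i}\int_{\mathcal{L}}F_+(-z,\alpha y)\big(P_+(y)-e^{ig(y)}P_+(y+j)\big)\,dy+O(1/T).
\end{equation}

Since $X_-(X_-+j)=T/(2\pi\tau)$, we have $g'(X_-)=2\pi k-2\pi\tau j=0$. Let $H=T^{7/30}$. In the disc $|y-X_-|\le2H$ we have $g''\ll T^{-1/2}$, and so $g'\ll HT^{-1/2}$. In particular $e^{ig(y)}=O(1)$ there.

Apply Lemma \ref{kernel}(b) to $y$ with $n_0=\lfloor X_-\rfloor$, and to $y+j$ with $n_0+j$. For positive integers $n$ we have $(n+j)^{-iT}=n^{-iT}e^{-ig(n)}$. Thus for $y\in\mathcal{L}$,
\begin{equation*}
P_+(y)-e^{ig(y)}P_+(y+j)=\sum_{|n-n_0|\le H}n^{-iT}\,\frac{1-e^{i(g(y)-g(n))}}{y-n}+O\big(T^{-1/30}\big).
\end{equation*}
Each term of this sum is $O(HT^{-1/2})$, so the sum is $O(H^2T^{-1/2})=O(T^{-1/30})$. Inserting this in \eqref{paired} and using \eqref{gauss} proves \eqref{cancel}, and hence \eqref{excval}.

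\subsection{Divergence at all other points}
For $\arg\alpha=\pi/4$, write $J(X):=I_{2\pi\tau X^2}(z,\alpha)$.

\begin{lemma}\label{osc}
Suppose that $\arg\alpha=\pi/4$ and that $(z,\alpha)$ is not exceptional. Then there are constants $A,c>0$ and infinitely many positive integers $N$ such that
\begin{equation*}
\max_{|x|\le A}|J(N+x)-J(N)|\ge c\,e^{2\pi|\Im u|N}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $X=N+x$, with $x$ in a fixed bounded interval and $N\to\infty$, and put $E=e^{2\pi|\Im u|N}$. Differentiate \eqref{line}. The endpoint $t=-T$ contributes $O(e^{-T})$. At $t=T$ we use \eqref{stirling} and \eqref{rhoasy}, in which $\lambda z=2\pi uX$, and we bound the errors by means of \eqref{weyl}. This gives
\begin{equation*}
J'(X)=c_1\sqrt{X}\,\zeta(\tfrac12+iT)X^{iT}e^{-iT/2}\cos2\pi uX+O\big(ET^{-1/20}\big)
\end{equation*}
with a constant $c_1\ne0$. By \eqref{afe} with $L=4\pi\tau N^2$,
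\begin{equation}\label{Jprime}
J'(X)=c_1\cos(2\pi uX)\sum_{n\le L}\left(\frac Xn\right)^{1/2}e^{i\varphi_n(X)}+o(E),
\end{equation}
where
\begin{equation*}
\varphi_n(X)=\pi\tau X^2\big(2\log(X/n)-1\big),\qquad \varphi_n'(X)=4\pi\tau X\log(X/n).
\end{equation*}

By Dirichlet's approximation theorem, we can let $N\to\infty$ through integers for which $N\tau$ and $N\Re u$ tend to $0$ modulo $1$. Then $E^{-1}\cos2\pi u(N+x)$ tends to a function $B(x)$, locally uniformly together with its derivatives. Here $B(x)=\cos2\pi ux$ if $u$ is real, and $B(x)=\frac12e^{\mp2\pi iux}$ if $\pm\Im u>0$.

Multiply \eqref{Jprime} by $E^{-1}\phi(x)$, where $\phi\in C_c^\infty(\mathbb{R})$, and integrate. When $|n-N|$ exceeds a constant, we have $|\varphi_n'|\gg\min(|n-N|,N)$ and $\varphi_n'',\varphi_n'''\ll|\varphi_n'|$ on the support of $\phi$. Two integrations by parts then show that the $n$th term is
\begin{equation*}
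O\big((N/n)^{1/2}\min(|n-N|,N)^{-2}\big).
\end{equation*}
So for large $K$, the terms with $|n-N|>K$ contribute $O(K^{-1}+N^{-1/2})$. For $n=N+m$ with $m$ fixed, Taylor's formula gives
\begin{align*}
\varphi_n(N+x)&=-\pi\tau n^2+2\pi\tau(x-m)^2+O(1/N)\\
&=-\pi\tau N^2-2\pi\tau Nm+2\pi\tau x^2+\pi\tau m^2-4\pi\tau mx+O(1/N).
\end{align*}
Letting first $N$ and then $K$ tend to infinity, we conclude that, as distributions in $x$,
\begin{equation}\label{weak}
E^{-1}e^{\pi i\tau N^2}J'(N+x)\longrightarrow c_1e^{2\pi i\tau x^2}B(x)D(x),
\end{equation}
where $D$ is the non-zero periodic distribution
\begin{equation*}
D(x)=\sum_{m\in\mathbb{Z}}e^{\pi i\tau m^2-4\pi i\tau mx}.
\end{equation*}

We claim that $BD\neq0$. If $u$ is not real, this holds because $B$ has no zeros. Suppose that $u$ is real and that $BD=0$. Taking Fourier transforms, and writing $\delta_a$ for the unit mass at $a$, we get
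\begin{equation*}
\sum_{m\in\mathbb{Z}}e^{\pi i\tau m^2}\big(\delta_{2\tau m+u}+\delta_{2\tau m-u}\big)=0.
\end{equation*}
The two progressions must coincide, so $j=u/\tau$ is an integer. The masses must cancel, so $e^{\pi i\tau(m+j)^2}=-e^{\pi i\tau m^2}$ for all $m$. Thus $\tau j^2+2m\tau j$ is an odd integer for every $m$. Hence $k=\tau j=u$ is an integer and $jk$ is odd. Then \eqref{exc} holds with $|j|$ and $|k|$, contrary to hypothesis.

We may therefore choose $\phi$, supported in some interval $[-A,A]$, on which the limit in \eqref{weak} does not vanish. The lemma now follows from
\begin{equation*}
\int\phi(x)J'(N+x)\,dx=-\int\phi'(x)\big(J(N+x)-J(N)\big)\,dx.\qedhere
\end{equation*}
\end{proof}

Lemma \ref{osc} completes the case $\arg\alpha=\pi/4$. Finally, suppose that $I_T(z,\alpha_0)$ converges for some $\alpha_0$ with $\arg\alpha_0>\pi/4$. By \eqref{stirling} and \eqref{rhoasy}, the half $t<0$ of \eqref{line} converges absolutely, so the half $t>0$ converges. For any $\alpha$ with $\arg\alpha=\pi/4$, the factor $(\alpha/\alpha_0)^{-it}$ has bounded variation on $[0,\infty)$. By Abel's test, $I_T(z,\alpha)$ then converges at every point of this ray. This contradicts Lemma \ref{osc}, since only countably many pairs are exceptional. \qed

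\section{Bounded partial integrals and Hardy's function}
\begin{proof}[Proof of Theorem \ref{bounded}]
If $u$ is not real, then $I_T$ is unbounded by Lemma \ref{osc}. Let $u$ be real, and put
\begin{equation*}
b_n=e^{-\pi i\tau n^2+2\pi inu},\qquad a_n=b_n+b_{-n},\qquad S(X)=\sum_{1\le n\le X}a_n.
\end{equation*}
By Theorem \ref{finite} and \eqref{Nreal},
\begin{equation}\label{JS}
J(X)=-\tfrac12\sqrt{\alpha}\,e^{z^2/8}S(X)+O(1).
\end{equation}
So we must decide when $S$ is bounded.

Let $\tau=p/q$ in lowest terms. Then $b_{n+q}=e^{2\pi i(qu+pq/2)}b_n$. If this multiplier is not $1$, then $S$ is bounded. If it is $1$, then $b_n$ has period $q$, and
\begin{equation*}
\Big|\sum_{n\bmod q}b_n\Big|^2=\sum_{l\bmod q}b_l\sum_{n\bmod q}e^{-2\pi ipln/q}=q.
\end{equation*}
Hence $S(X)=cX+O(1)$ with $c\ne0$.

Let $\tau$ be irrational. For $l\in\mathbb{Z}$,
\begin{equation*}
a_{n+l}\overline{a_n}=e^{-\pi i\tau l^2-2\pi i\tau ln}\big(2\cos2\pi lu+e^{2\pi i(2n+l)u}+e^{-2\pi i(2n+l)u}\big).
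\end{equation*}
We average over $n$. The first term has mean $2$ if $l=0$, and mean $0$ otherwise. The other two have mean $0$ unless $2u=k+h\tau$ with $h,k\in\mathbb{Z}$. Such a representation is unique. When it exists, they have mean $(-1)^{hk}$ for $l=h$ and $l=-h$ respectively, and mean $0$ for all other $l$. Consequently
\begin{equation*}
\lim_{N\to\infty}\frac1N\sum_{n\le N}|S(n+H)-S(n)|^2
\end{equation*}
equals $2H$ if there is no such representation, and equals $2H+2(-1)^{hk}(H-|h|)$ for integers $H>|h|$ if there is one. So $S$ is unbounded unless (ii) holds. If (ii) holds, then $b_{h-n}=-b_n$, and $S(X)=O(|h|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Zcor}]
Take $z=0$ and $\alpha=\sqrt{\tau}e^{\pi i/4}$. On the critical line, $\pi^{-s/2}\Gamma(s/2)\zeta(s)=\pi^{-1/4}|\Gamma(s/2)|Z(t)$. Hence by \eqref{line}, \eqref{stirling} and \eqref{weyl},
\begin{equation*}
\frac{d}{dt}I_t(0,\alpha)=c_2t^{-1/4}Z(t)\tau^{-it/2}+O\big(t^{-21/20}\big),\qquad c_2\ne0.
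\end{equation*}
For $u=0$, Theorem \ref{bounded} says that $I_T$ is bounded exactly when $\tau$ is a quotient of odd integers. In that case partial integration gives the bound $O(T^{1/4})$.

Conversely, the bound $O(T^{1/4})$ implies that $J(X')-J(X)=O(1)$ for $X\le X'\le2X$. By \eqref{JS}, the same holds for $S$. The preceding proof shows that these differences of $S$ are unbounded for every other $\tau$. In the same way, the bound $o(T^{1/4})$ would make the differences of $J$ tend to $0$, contrary to Lemma \ref{osc}.
\end{proof}

\section{The integrals of Hardy and Ferrar}
We prove Theorem \ref{hf}. Up to a constant factor, the integrals \eqref{hardyint} and \eqref{ferrarint} arise from \eqref{line} by inserting the even weights
\begin{equation*}
h(t)=\frac{1}{\cosh\pi t}\qquad\text{and}\qquad h(t)=\left|\Gamma\left(\tfrac14+\tfrac{it}{2}\right)\right|^2
\end{equation*}
and letting $T\to\infty$. Put $\kappa=\pi$ in the first case and $\kappa=\pi/2$ in the second. By \eqref{stirling} and \eqref{rhoasy}, the integral converges absolutely if $|\arg\alpha|<\kappa+\pi/4$.

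By conjugation, it remains to consider $\alpha=\alpha_1e^{i\kappa}$ with $\arg\alpha_1\ge\pi/4$. The half $t<0$ then converges absolutely. Since $\alpha^{-it}=e^{\kappa t}\alpha_1^{-it}$, our integral converges if and only if
\begin{equation}\label{weighted}
\int_1^\infty h_1(t)\,dI_t(z,\alpha_1),\qquad h_1(t)=e^{\kappa t}h(t),
\end{equation}
converges.

For Hardy's integral, both $h_1$ and $1/h_1$ have bounded variation. So \eqref{weighted} converges if and only if $I_T(z,\alpha_1)$ does, and Theorem \ref{range} applies.

For Ferrar's integral, Stirling's formula gives $h_1(t)=c_3t^{-1/2}(1+O(1/t))$ with $c_3>0$, and $h_1'(t)/h_1(t)=O(1/t)$. Suppose first that $\arg\alpha_1>\pi/4$. Whenever $\arg\alpha_2=\pi/4$, the factor $(\alpha_2/\alpha_1)^{-it}/h_1(t)$ has bounded variation. The argument at the end of Section 6 therefore shows that \eqref{weighted} diverges.

Now let $\arg\alpha_1=\pi/4$, and define $\tau$, $u$, $J$ and $a_n$ from $(z,\alpha_1)$. The series in the theorem is $\frac12\sum a_n/n$. If $u$ is not real, its terms are unbounded. The integral \eqref{weighted} also diverges in this case. Indeed, its convergence would give $J(N+x)-J(N)=O(N)$ for bounded $x$, by partial integration, contrary to Lemma \ref{osc}.

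If $u$ is real, then $dI_t/dt\ll t^{-1/20}$, so the error term in $h_1$ contributes an absolutely convergent integral. Hence \eqref{weighted} converges if and only if $\int_1^\infty X^{-1}dJ(X)$ does. By \eqref{JS} and partial integration, this happens if and only if $\sum a_n/n$ converges. \qed

\section{Concluding remarks}
Theorem \ref{range} settles where Dixit's integral converges, but not how fast it converges at the exceptional points. The exponent $1/30$ comes from the third derivative test, and we do not know the best exponent. Nor have we tried to optimize the condition $T\ge2+2|z|^2$. Its role is to keep the saddle points in the positions \eqref{Wsize}; the two roots of the saddle point equation coalesce when $z^2=\pm8iT$.

The splitting \eqref{split} does not use the functional equation of $\zeta(s)$, and it has an evident analogue for the Dirichlet series treated in \cite{dkm,drz,ry}. Lemma \ref{kernel}, however, uses the fact that all coefficients of $\zeta(s)$ equal $1$. It would be interesting to know which of those series have exceptional points.

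\end{document}
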